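# Mesoscopic Bell states from collisions of quantum bright solitons far above the break-up threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one collision of two distinguishable quantum bright solitons can produce a Bell state whose fidelity tends to one as the atom number $N$ grows. The proof treats the full two-species Lieb-Liniger Hamiltonian, with or without harmonic confinement. The kinetic energy need not lie below the energy $\Delta$ that detaches one atom: for any $\nu>0$ it may be of order $N^{1-\nu}\Delta$. We give the required inter-species coupling, the relative phase of the Bell state and a norm bound on the error. The method combines the mean-field collision with a many-particle wave function that satisfies all contact conditions exactly.

---

A bright soliton binds many atoms into one object with a quantum center of mass. If two different solitons collide, and are either both reflected or both transmitted, they can emerge in the state

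$$|\psi_{\rm Bell}\rangle=\tfrac1{\sqrt2}\left(|{\rm A,B}\rangle+e^{i\alpha}|{\rm B,A}\rangle\right),\tag{1}$$

where the first entry names the soliton on the left. A single ejected atom can reveal which alternative occurred. It is therefore natural to ask whether such states survive at large atom numbers and at energies that permit ejection.

Gertjerenken *et al.* [1] proposed this scheme for kinetic energies below the break-up threshold. They supported it with simulations of two dimers and with a truncated-Wigner approximation, later applied to about 90 atoms per soliton [2]. The closest rigorous results are those of Weiss and Castin [3], which concern one soliton and a fixed barrier, again below threshold. Above threshold, superpositions created at barriers have been studied numerically [4–6]. Other work treats entanglement between solitons of one species [7]. Norm approximations for mean-field bosons [8] expand about a single condensate and so do not describe (1).

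In this Letter we derive (1) from the many-particle Schrödinger equation and enlarge the admissible kinetic energy by a factor of almost $N$. It suffices that the collision is slow, in the sense that its energy is smaller than the *total* binding energy by an arbitrarily small power of $N$.

The model is that of Ref. [1]. There are $N=N_A+N_B$ bosons, atom $i$ belongs to species $S(i)\in\{A,B\}$, and

$$H=\sum_i\Big(-\frac{\hbar^2\partial_{x_i}^2}{2m_i}+\frac12m_i\omega^2x_i^2\Big)+\sum_{i<j}g_{S(i)S(j)}\,\delta(x_i-x_j),\tag{2}$$

with $g_{SS}<0<g_{AB}$ and trap period $T=2\pi/\omega$. A free soliton has width $\xi_S=\hbar^2/(m_S|g_{SS}|N_S)$. Its internal ground state, energy and mean-field profile are [9]

$$\phi_S\propto e^{-\sum_{i<j}|x_i-x_j|/(2N_S\xi_S)},\quad E_S=-\frac{m_Sg_{SS}^2}{24\hbar^2}(N_S^3-N_S),\quad \rho_S^0=\frac{{\rm sech}^2(x/2\xi_S)}{4\xi_S}.$$

Its excitation gap is $\Delta_S=3|E_S|/(N_S+1)$. We put $\phi=\phi_A\phi_B$, $E_0=E_A+E_B$, $\Delta=\min_S\Delta_S$ and $\xi=\xi_A$.

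Let $X_S$ be the centers of mass, $R=X_A-X_B$, and $M$ the reduced mass of the soliton masses $M_S=N_Sm_S$. The collision has relative velocity $v=\hbar K/M$, and we define

$$E_{\rm kin}=\tfrac12Mv^2,\qquad \varepsilon=E_{\rm kin}/|E_0|.$$

The threshold $E_{\rm kin}=\Delta$ corresponds to $\varepsilon$ of order $1/N$.

As a reference, let $\Phi_0(X_A,X_B,t)$ describe two *non-interacting* masses $M_A,M_B$ in the trap, with

$$\Phi_0(X_A,X_B,0)=e^{iKR}\,w^{-1}f(X_A/w,X_B/w).$$

Here $f$ is a normalized Schwartz function and $w$ is the packet width. Let $\Pi$ reverse $R$ at fixed total center of mass.

**Theorem.** *Fix $0<\nu<1$, and keep $m_A/m_B$, $N_A/N_B$ and $\xi_A/\xi_B$ in a compact subset of $(0,\infty)$. For large $N$ and every energy with $N^{-2+\nu}\le\varepsilon\le N^{-\nu}$ there is a coupling*

$$g_{AB}=\frac{E_{\rm kin}\,[1+O(\varepsilon)]}{N_AN_B\int\rho_A^0\rho_B^0\,dx}\tag{3}$$

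*with the following property. If*

$$w\ge\xi,\qquad 0\le\omega\le\frac{\hbar}{Mw^2},\qquad \frac{N^{\nu/8}w}{v}\le t_0\le\min\Big\{\frac T4,\frac{N^6\hbar}{\Delta}\Big\},$$

*then, for some phase $\theta$,*

$$\Big\|e^{-2iHt_0/\hbar}\phi\,\Phi_0(-t_0)-e^{i\theta}\phi\,\frac{1-i\Pi}{\sqrt2}\Phi_0(t_0)\Big\|^2\le C(\ln N)^C\Big[\frac\xi w+\frac{\varepsilon w}\xi+\frac1{N^2\varepsilon}\Big].\tag{4}$$

*The constant $C$ depends only on $\nu$, the compact set and finitely many Schwartz seminorms of $f$.*

The protocol of Ref. [1] is the case $w=\sqrt{\hbar/M\omega}$, $t_0=T/4$, with $f$ given by the oscillator ground states. The solitons then start at rest on opposite sides of the trap, and $\Pi$ acts on $\Phi_0$ as the mirror reflection $\mathcal P$, also for $M_A\ne M_B$. The target in (4) is exactly (1) with $\alpha=\pi/2$, and each branch is a product of two unexcited solitons. Choosing the trap so that $w=\xi/\sqrt\varepsilon$, we obtain for the final state $\Psi$

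$$1-|\langle\psi_{\rm Bell}|\Psi\rangle|^2\le C(\ln N)^C\sqrt{E_{\rm kin}/|E_0|}\qquad(N^{-4/3}\le\varepsilon\le N^{-\nu}).\tag{5}$$

One may equally start from the exact trapped ground states. By the variational principle, their weight outside $\phi$ is at most $CM\omega^2\xi^2/\Delta\le C\xi^4/(Nw^4)$.

A second collision distinguishes this state from a mixture, as suggested in Refs. [1,5]. Since $\mathcal P$ commutes with $H$ and $[(\mathcal P-i)/\sqrt2]^2=-i\mathcal P$, the solitons have exchanged sides after a full period with probability tending to one. A mixture of the two branches gives $1/2$.

For $M_A=M_B$, $\Pi$ exchanges $X_A$ and $X_B$. Written in the left and right positions, the target is then (1) times a common motional state, for *every* $f$. The proof allows vector-valued $f$, so this includes mixed motional states through their purifications.

Higher energies also shorten the collision. Below threshold, moving one soliton width takes a time at least of order $\sqrt N\,\hbar/\Delta$. For $\omega=0$, $\varepsilon=N^{-\nu}$ and $w=\xi/\sqrt\varepsilon$, the theorem yields the Bell state in a time of order $N^{9\nu/8}\hbar/\Delta$, not counting the preparation of the packets.

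We now prove the theorem from four lemmas, which are established in the Supplemental Material. Set $\hbar=m_A=\xi=1$ and

$$\lambda=Ng_{AB},\qquad \ell=\ln^3N,\qquad L=10\ell,\qquad \kappa_S=\pm M/M_S.$$

Upper signs refer to $A$, and $\bar S$ is the other species. We take $\lambda\asymp\varepsilon$, where $\asymp$ means equality up to bounded factors. Thus $v\asymp\sqrt\lambda$ and $K\asymp N\sqrt\lambda\ge cN^{\nu/2}$.

We write $Q\prec y$, or $Q=O_\prec(y)$, if $|Q|\le C(\ln N)^Cy$. We call $Q$ *negligible* if $Q\prec N^{-j}$ for every $j$. The smooth even cutoff $\chi$ equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

The first ingredient is the mean-field collision in which the solitons just come to rest on top of each other. Let $\rho_S(x,r)$ be the normalized density at position $x$ relative to the center of soliton $S$, when the separation is $r$. Put $\Lambda_S=\int_{-\infty}^x\rho_S$ and $\dot r^2=\lambda p(r)$. The continuity equation is solved by the velocity field $\dot r\,u_S$, where

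$$u_S=\kappa_S+b_S,\qquad b_S=-\partial_r\Lambda_S/\rho_S.$$

The untrapped Gross-Pitaevskii equations then reduce to $\mathcal R_S=0$, with

$$\mathcal R_S=\lambda m_S\big[\tfrac12p'u_S+p\,(\partial_rb_S+b_Sb_S')\big]+U_S',\tag{6}$$

$$U_S=-\frac{(\sqrt{\rho_S})''}{2m_S\sqrt{\rho_S}}-\frac{\rho_S}{m_S\xi_S}+\frac{\lambda N_{\bar S}}N\rho_{\bar S}(x\pm r,r).$$

Primes denote spatial derivatives, or $d/dr$ on functions of $r$ alone.

**Lemma 1.** *There are smooth $\rho_S=\rho_S^0(1+a_S)$ and $p$, continuous in $\lambda$, such that:*

*(i) $\int\rho_S\,dx=1$ and $\int x\rho_S\,dx=0$. The functions $a_S,b_S$ vanish unless $|x|<4\ell$ and $|r|<L$. They and all their derivatives are $\prec\lambda$.*

*(ii) $p$ is even, has bounded derivatives and satisfies $p\asymp\min(r^2,1)$. It is constant for $|r|\ge L$, with $\frac12M\lambda p(L)=g_{AB}N_AN_B[\int\rho_A^0\rho_B^0+O(\lambda)]$.*

*(iii) $\mathcal R_S$ is bounded, and $\mathcal R_S\prec\lambda/N$ for $|x|\le\ell$.*

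By continuity we can choose $\lambda$ so that $\lambda p(L)=v^2$. This gives (3). Define a collective mass and a local wave number by

$$M_*(r)=\sum_SM_S\int\rho_Su_S^2\,dx,\qquad k(r)=M_*\sqrt{\lambda p}.$$

Since $\int\rho_Sb_S=\partial_r\int x\rho_S=0$, we have $M_*=M+O_\prec(N\lambda^2)$, with the same bound on derivatives of the correction. Also $k=K$ for $|r|\ge L$.

The second ingredient turns these profiles into a many-particle wave function. Center them at parameters $Y_S$, so that from now on they are evaluated at $x=s-Y_S$ and $r=Y_A-Y_B$. The counting fluctuation is

$$n_S(s)=\#\{i\in S:x_i<s\}-N_S\Lambda_S,$$

with the midpoint value at each jump. With $\beta_{SS'}=g_{SS'}m_Sm_{S'}/(m_S+m_{S'})$, define

$$W=\frac12\sum_i\ln\rho_{S(i)}(x_i)-\sum_{S,S'}\beta_{SS'}\int n_Sn_{S'}\,ds,\qquad Z=r-\frac1{M_*}\sum_Sm_S\int u_Sn_S\,ds.\tag{7}$$

Finally set $Y_S=X_S$ and $F={\rm const}\times e^W$. The factor $F$ has Jastrow form [10], written through fluctuations as in modulated-energy methods [11]. The variable $Z$ is a collective coordinate in the spirit of adiabatic mean-field theory [12].

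The function $Z$ is smooth, and $F$ is a smooth function times $\exp\sum_{i<j}\beta_{S(i)S(j)}|x_i-x_j|$. Hence $F\Phi(Z)$ satisfies every contact condition for any smooth $\Phi$. For $H_0=H|_{\omega=0}$ all delta functions cancel, and

$$H_0[F\Phi(Z)]=F\big[E_{\rm loc}\Phi-\mathcal B\,\Phi'-\tfrac12\mathcal G\,\Phi''\big],\tag{8}$$

$$E_{\rm loc}=\frac{H_0F}F,\qquad \mathcal B=\sum_i\frac{\nabla_iW\,\nabla_iZ+\frac12\nabla_i^2Z}{m_i},\qquad \mathcal G=\sum_i\frac{(\nabla_iZ)^2}{m_i}.$$

Here $\nabla_i$ is the total derivative with respect to $x_i$.

At fixed $R$, let $\mathcal N(R)$ be the integral of $F^2$ over the internal coordinates $\bar x_i=x_i-X_{S(i)}$. Let $\mathbb P$ be the probability measure $F^2/\mathcal N$. For functions of these coordinates, $\prec$ refers to the $L^q(\mathbb P)$ norm for every finite $q$, uniformly in $R$, with constants depending on $q$. Such bounds multiply, by Hölder's inequality.

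**Lemma 2.** *(a) $\sup|n_S|\prec\sqrt N$ and $\int|n_S|\,ds\prec\sqrt N$.*

*(b) $\int\Theta\,dn_S\prec\sqrt N$ for each function $|\Theta|\le1$, which may depend on the atoms of the other species.*

*(c) $\max_i|\bar x_i|\prec1$, and this maximum exceeds $\ell$ with negligible probability.*

**Lemma 3.** *With a suitable constant in $F$, the following hold.*

*(a) For $|R|\ge L$, we have $Z=R$ and $\mathcal G=1/M$. The quantities $E_{\rm loc}-E_0$, $\mathcal B$ and the internal $L^2$ distance between $F$ and $\phi$ are negligible.*

*(b) For $|R|\le L$, we have $|Z|\le L$, $Z-R\prec\lambda/\sqrt N$, $\mathcal N\le C$, and*

$$E_{\rm loc}+\tfrac12k(Z)^2\mathcal G-E_0-E_{\rm kin}\prec\lambda,\qquad \mathcal B\prec\lambda/N.\tag{9}$$

Equation (9) is the central estimate. The energy terms of order $N\lambda$ and $\sqrt N\lambda$ cancel. The remainder $\lambda$ is small compared with the inverse collision time $v\asymp\sqrt\lambda$, whether or not break-up is energetically allowed.

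**Lemma 4.** *The equation $\psi''+k(z)^2\psi=0$ has a solution equal to $e^{iKz}+\mathsf re^{-iKz}$ for $z\le-L$ and to $\mathsf te^{iKz}$ for $z\ge L$, where*

$$(\mathsf t,\mathsf r)=e^{i\theta_0}(1,-i)/\sqrt2+O_\prec(1/K)$$

*for some real $\theta_0$. Moreover $|\psi'|\le CK$ and $|\psi|\le C\Gamma$, with $\Gamma(z)=[\min(|z|,1)+K^{-1/2}]^{-1/2}$.*

*Proof of the theorem.* We may assume $L\le w\le1/\lambda$, since otherwise (4) is trivial. The total center of mass separates exactly, and we remove its evolution. Then $\Phi_0(R,0)=e^{iKR}f_w(R)$, where $f_w(R)=w^{-1/2}\tilde f(R/w)$ and $\tilde f$ is a vector-valued Schwartz function.

The remaining trap energy is $\frac12\omega^2(MR^2+I)$, with $I=\sum_im_i\bar x_i^2$. Subtract from $H$ the constant $E_0+\frac12\omega^2I_0$, where $I_0=\sum_SM_S\int x^2\rho_S^0$. By Duhamel's formula, the norm error of a trial solution is at most its matching errors plus the time integral of the norm of its residual.

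Put $t_1=N^{\nu/8}w/v$ and $\sigma(z)=z[1-\chi(z/L)]$. For $|t|\le t_1$ we use $F\Phi(Z,t)$ with the smooth function

$$\Phi(z,t)=e^{-iE_{\rm kin}t}\begin{cases}e^{iKz}f_w(\sigma-vt)+\mathsf re^{-iKz}f_w(-\sigma-vt),&z\le-L,\\ \psi(z)\,f_w(-vt),&|z|\le L,\\ \mathsf te^{iKz}f_w(\sigma-vt),&z\ge L.\end{cases}\tag{10}$$

On $|R|\le L$ we have $\Gamma(Z)^2\le\Gamma(R)^2(1+\sqrt K|Z-R|)\prec\Gamma(R)^2$ and $\int_{-L}^L\Gamma^2\prec1$. By (8) and (9), the residual without the trap has norm $\prec v|f_w'(-vt)|+\lambda|f_w(-vt)|$ there. Its time integral is

$$\prec w^{-1/2}+\lambda\sqrt w/v\asymp w^{-1/2}+\sqrt{\lambda w}.\tag{11}$$

On $|R|\ge L$, Lemma 3(a) reduces (8) to free motion up to negligible terms. The terms containing $\sigma'-1$ or $\sigma''$ are supported in $|R|\le2L$ and contribute $O_\prec(w^{-1/2})$. Dispersion of the envelope and the potential $\frac12M\omega^2R^2$ contribute

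$$\prec t_1\Big[\frac1{Mw^2}+M\omega^2(vt_1)^2\Big]\le\frac{2N^{3\nu/8}}{Kw}\le\frac Cw.\tag{12}$$

For $-t_0\le t\le-t_1$ we use $F\,[1-\chi(R/L)]\Phi_0$. For $t_1\le t\le t_0$ we use $F\,[1-\chi(R/L)](\mathsf t+\mathsf r\Pi)\Phi_0$. The oscillator's Heisenberg equations give

$$\|(R-\bar R)^j\Phi_0\|\le C_j\big(w+|\bar R|/Kw\big)^j,\qquad \bar R=v\sin(\omega t)/\omega,$$

and the same bound for $K^{-1}\partial_R\Phi_0$. On these intervals $|\bar R|\ge\frac2\pi N^{\nu/8}w$, so $\Phi_0$ and its derivative are negligible on $|R|\le2L$. By Lemma 3(a), the residual is negligible apart from the term containing $I$. It remains so after integration, since $t_0\le CN^6$.

By Lemma 2, $I-I_0\prec\sqrt N$ for $|R|\ge L$, and $I-I_0\prec N$ always. Over the whole evolution this term contributes $\prec\omega^2(\sqrt N\,t_0+Nt_1)\le C/w^2$.

It remains to match the pieces. For $|t|\le t_1$, Duhamel's formula and (12) show that $\Phi_0$ differs from $e^{i(KR-E_{\rm kin}t)}f_w(R-vt)$ by $O(1/w)$. At $t=\pm t_1$, the parts of (10) other than the incoming or outgoing packets are negligible. The pieces therefore match up to $O(1/w)$. At $\pm t_0$ we may replace $F$ by $\phi$ and drop the cutoff.

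Including the error in $\mathsf t$ and $\mathsf r$, the total norm error is $\prec w^{-1/2}+\sqrt{\lambda w}+1/K$. Squaring gives (4). ∎

In summary, soliton collisions generate Bell states with asymptotically perfect fidelity at energies up to $N^{-\nu}|E_0|$, far above the break-up threshold. The operating point is the boundary between reflection and transmission in the mean-field expansion, in line with the conjecture of Ref. [1]. Mean-field simulations show splitting at energies of order $|E_0|$ [5]. We therefore expect that the exponent cannot be improved, but we have not proved this.

The result is asymptotic, and we have not evaluated its constants. It assumes fixed atom numbers, no losses and a velocity tuned to relative accuracy $O(1/Kw)$; a detuning of that size can be absorbed into $f$.

## Supplemental Material: Mean-field profiles, fluctuations and the collective coordinate

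**Proof of Lemma 1.** We solve (6) order by order, as is customary for approximate multi-soliton solutions [13]. Let $c_0=\frac12\min_S\xi_S^{-1}$. Let $\mathcal C$ be the class of smooth functions of $(x,r)$ that, together with each derivative, obey a bound

$$C(1+|x|)^C\min\{1,e^{c_0(|x|-|r|)}\}.$$

This class is closed under products and under $G\mapsto\int_0^xG$. Since $\rho_S^0\asymp e^{-|x|/\xi_S}$, it is also closed under $G\mapsto(\rho_S^0)^{-1}\int_x^\infty\rho_S^0G$ when $\int\rho_S^0G=0$. Moreover $\int\rho_S^0G\,dx=O(e^{-c_0|r|})$ for $G\in\mathcal C$.

We seek formal series $a_S=\sum_{j\ge1}\lambda^ja_{S,j}$ and $p=\sum_{j\ge0}\lambda^jp_j$, with $a_{S,j}\in\mathcal C$ and

$$\int\rho_S^0a_{S,j}=\int x\rho_S^0a_{S,j}=0.\tag{S1}$$

The coefficients of $b_S$ and of $\rho_{\bar S}(x\pm r,r)$ then lie in $\mathcal C$. From $\partial_r\rho_S=-(\rho_Sb_S)'$ we get $\int\rho_S(\partial_rb_S+b_Sb_S')=\partial_r\int\rho_Sb_S=0$. The self-forces also integrate to zero. Hence

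$$N_S\int\rho_S\mathcal R_S=\pm\lambda\Big[\frac M2p'+\frac{N_AN_B}N\int\rho_A(x,r)\,\rho_B'(x+r,r)\,dx\Big].\tag{S2}$$

At order zero, $U_S$ is constant. Suppose that $\mathcal R_S$ vanishes below order $\lambda^j$. Choose $p_{j-1}$, with $p_{j-1}(0)=0$, so that (S2) vanishes at order $\lambda^j$. One choice serves both species, and $p_{j-1}'$ decays exponentially. The equation at this order becomes

$$(\mathcal La_{S,j})'=G,\qquad \mathcal La=-\frac{(\rho_S^0a')'}{4m_S\rho_S^0}-\frac{\rho_S^0a}{m_S\xi_S},$$

where $G\in\mathcal C$ is known and $\int\rho_S^0G=0$.

The equation $\mathcal Ly=0$ has the bounded solution $y_1=(\ln\rho_S^0)'$ and a second solution $y_2=O(1/\rho_S^0)$. Put $\tilde G=\int_0^xG$. Then $\int\rho_S^0y_1\tilde G=0$. With $y_2$ suitably normalized, variation of constants gives the solution

$$y_2\int_x^\infty\rho_S^0y_1\tilde G+y_1\int_0^x\rho_S^0y_2\tilde G\ \in\ \mathcal C.$$

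By scaling, $y_3=2+xy_1$ satisfies $(\mathcal Ly_3)'=0$. The two integrals in (S1) equal $(0,-1)$ for $y_1$ and $(1,0)$ for $y_3$. Adding multiples of $y_1$ and $y_3$, with coefficients $O(e^{-c_0|r|})$, therefore enforces (S1).

The equations are invariant under $(x,r)\to(-x,-r)$. We symmetrize $a_{S,j}$ accordingly, which makes the next $p_j$ even. This completes the induction.

Let $\mathcal O(r)=\int\rho_A^0(x)\rho_B^0(x+r)\,dx$. Then $p_0=2N_AN_B[\mathcal O(0)-\mathcal O(r)]/(NM)$. The overlap $\mathcal O$ decreases in $|r|$, and $\mathcal O''(0)=-\int(\rho_A^0)'(\rho_B^0)'<0$. Thus $p_0\asymp\min(r^2,1)$, while $|p_j|\le C_j\min(r^2,1)$.

Truncate $a_S$ at a fixed order $J\ge1/\nu$ and $p$ at order $J-1$. On $|x|\le\ell$ the residual is $\prec\lambda^{J+1}\prec\lambda/N$. Now multiply $a_S$ by $\chi(x/2\ell)\chi(r/5\ell)$ and $p'$ by $\chi(r/5\ell)$. Restore (S1) by adding multiples of one even and one odd fixed bump function.

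On $|x|\le\ell$ these operations change all terms by $O(e^{-c\ell})$. On the supports, polynomial factors are $\prec1$. Statements (i)–(iii) follow. ∎

**Proof of Lemma 2.** Put

$$e_S=(\ln\rho_S)'+(2\Lambda_S-1)/\xi_S.$$

This function vanishes for $\rho_S=\rho_S^0$. By Lemma 1 it is supported in $|x|\le4\ell$, and $|e_S|+|e_S'|\le\lambda':=C\lambda\ell^C$. Since $\beta_{SS}=-1/(2N_S\xi_S)$,

$$F^2\propto e^{\mathcal A}\prod_i\rho_{S(i)}(x_i),\qquad \mathcal A=[1+O(\lambda)](\mathcal A_A+\mathcal A_B)\ge0,\qquad \mathcal A_S=\frac{\int n_S^2\,ds}{N_S\xi_S}.$$

We first bound $\mathcal A$. Consider one species, drop its index, and order its internal coordinates as $x_1<\dots<x_N$, with $\sum x_j=0$. Define

$$\Lambda(q_j)=\frac{j-1/2}N,\quad d_j=x_j-q_j,\quad \mu_j=(\ln\rho)'(q_j),\quad \mathcal D=\sum_j\min(d_j^2,|d_j|),$$

and $j_*=\min(j,N+1-j)$. At fixed $Y$,

$$\partial_j\mathcal A_S=\frac2\xi[\Lambda(x_j)-\Lambda(q_j)],\qquad \partial_j\Big[\mathcal A_S+\sum_i\ln\rho(x_i)\Big]=\mu_j+e(x_j)-e(q_j).$$

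At $x=q$ we have $|n|\le1/2$ and $\int|n|\le C\ln N$. Hence $\mathcal A_S(q)\le C$ and $\bar q:=N^{-1}\sum q_j=O(\ln N/N)$. Integrating from $q$ to $x$ gives

$$\mathcal A_S\le C(1+\mathcal D),\qquad \mathcal A_S+\sum_j\ln\rho(x_j)={\rm const}+\sum_j\mu_jx_j+O(\lambda'\mathcal D).\tag{S3}$$

Under the reference measure $\mathbb P_*\propto\exp\sum\mu_jx_j$, the gaps $z_l=x_{l+1}-x_l$ are independent exponential variables. With $\bar\mu$ the mean of the $\mu_j$, their rates are

$$\gamma_l=\sum_{j\le l}(\mu_j-\bar\mu)=\frac{l(N-l)}{N\xi}\,[1+O(\lambda')]\asymp l_*.$$

The function $P(y)=\rho(\Lambda^{-1}(y))$ satisfies $P\asymp y(1-y)$. Its derivative $(\ln\rho)'\circ\Lambda^{-1}$ is bounded and has bounded total variation. The midpoint rule gives $\gamma_l=NP(l/N)+O(1)$. Integrating $dq=dy/P$ then gives $q_{l+1}-q_l=1/\gamma_l+O(l_*^{-2})$.

Now write

$$d_j=-\bar q+\sum_lc_{jl}\,[z_l-(q_{l+1}-q_l)],\qquad c_{jl}=\begin{cases}l/N,&l<j,\\ l/N-1,&l\ge j.\end{cases}$$

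The numbers $|c_{jl}|/\gamma_l$ are at most $C/(N-l)$ for $l<j$ and at most $C/l$ for $l\ge j$. Their maximum and the sum of their squares are both at most $C/j_*$. The Cauchy-Schwarz inequality gives $|\mathbb E_*d_j|\le Cj_*^{-1/2}$. Bernstein's inequality [14] then yields

$$\mathbb P_*(|d_j|>t)\le Ce^{-cj_*\min(t^2,t)}.$$

Jensen's inequality, with weights proportional to $1/j_*$, gives $\mathbb E_*e^{c\mathcal D/\ln N}\le C$.

Take the product reference measure for both species, and add their $\mathcal D$'s. By (S3), $d\mathbb P/d\mathbb P_*=e^Q/\mathbb E_*e^Q$ with $|Q|\le C\lambda'(1+\mathcal D)$. Since $\lambda'\ln N\to0$, this density is bounded in $L^2(\mathbb P_*)$. Therefore

$$\mathbb E\,e^{c'\mathcal D/\ln N}\le C.$$

This proves (c), because $|x_j|\le C\ln N+\mathcal D$. It also shows that $\mathbb P(\mathcal A>\ell)$ is negligible.

For (a) and (b), let $\mathbb P_0$ describe independent atoms with densities $\rho_S$, conditioned on both centers of mass. As $\mathcal A\ge0$, every event $\Omega$ satisfies

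$$\mathbb P(\Omega)\le\mathbb P(\mathcal A>\ell)+e^\ell\,\mathbb P_0(\Omega).\tag{S4}$$

The species are independent under $\mathbb P_0$. For centered densities with uniformly bounded supremum and third absolute moment, the local limit theorem gives $\rho^{*N}(0)\asymp N^{-1/2}$ [14]. The law of $N_S-1$ atoms under $\mathbb P_0$ is thus at most $C\sqrt N$ times the unconditioned product law.

For independent atoms, the Dvoretzky-Kiefer-Wolfowitz and Hoeffding inequalities [14] bound the probabilities of $\sup|n_S|>t\sqrt N$ and of $|\int\Theta\,dn_S|>t\sqrt N$ by $Ce^{-ct^2}$. The omitted atom changes either quantity by $O(1)$. For $t=\ell$, both events are negligible by (S4).

Both quantities are always $O(N)$, so the $L^q$ bounds follow. The bound on $\int|n_S|$ follows from (c) and the exponential tails of $\rho_S$. ∎

**Proof of Lemma 3.** Let $\partial_i$ act at fixed $Y$, and put $\partial_S=\partial/\partial Y_S$. Then $\nabla_i=\partial_i+N_S^{-1}\partial_S$ for $i\in S$. Define $D=\sum_S\kappa_S\partial_S$, so that

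$$Dr=1,\qquad D\Lambda_S=-\rho_Su_S,\qquad Du_S+u_Su_S'=\partial_rb_S+b_Sb_S'.$$

We also use

$$h_S=\tfrac12(\ln\rho_S)',\qquad \eta_S=2\sum_{S'}\beta_{SS'}n_{S'},\qquad \tau_S=\tfrac12e_S-\beta_{AB}N_{\bar S}(2\Lambda_{\bar S}-1).$$

The function $\tau_S$ and its derivatives are uniformly $\prec\lambda$, and $\beta_{AB}=O(\lambda/N)$.

*Derivatives.* Differentiating (7) gives

$$\partial_iW=(h_S+\eta_S)(x_i)=\tau_S(x_i)+\sum_{j\ne i}\beta_{SS(j)}\,{\rm sgn}(x_i-x_j),\qquad \partial_iZ=\frac{m_Su_S(x_i)}{M_*},$$

$$\partial_SW=-\sum_{S'}\int n_{S'}\,\partial_S\tau_{S'},\qquad \partial_SZ=-\sum_{S'}m_{S'}\int n_{S'}\,\partial_S\frac{u_{S'}}{M_*}.\tag{S5}$$

In the last formula the terms without $n$ cancel. Along $D$ this follows from the definition of $M_*$. Along $\partial_A+\partial_B$ it follows from $\sum_SM_S\kappa_S=0$. Lemma 2 now gives

$$\partial_SW\prec\lambda\sqrt N,\quad \partial_i\partial_SW\prec\lambda,\quad \partial_S^2W\prec\lambda N,$$

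$$\partial_SZ\prec\lambda/\sqrt N,\quad \partial_i\partial_SZ\prec\lambda/N,\quad \partial_S^2Z\prec\lambda.\tag{S6}$$

Sums over atoms are integrals against $N_S\rho_S\,ds+dn_S$. The midpoint convention gives $n_S\,dn_S=\frac12d(n_S^2)$ and $\int n_S^2\,dn_S=-N_S/12$. Consequently

$$\sum_{i\in S}\partial_iW=-\tfrac12\int n_Se_S'+2\beta_{AB}\sum_{i\in S}n_{\bar S}(x_i)\prec\lambda\sqrt N,\qquad \frac1{N_S}\sum_{i\in S}u_S(x_i)-\kappa_S\prec\frac\lambda{\sqrt N}.\tag{S7}$$

At $Y_S=X_S$ we have $\int n_S=0$, so

$$Z-R=-M_*^{-1}\sum_Sm_S\int b_Sn_S\prec\lambda/\sqrt N.$$

Using only $|n_S|\le N$, we also get $\partial_RZ=1+O_\prec(\lambda)$ pointwise, at fixed internal coordinates. Thus $Z$ increases with $R$ and equals $R$ for $|R|\ge L$. In particular $|Z|\le L$ for $|R|\le L$.

*Separated solitons.* For $|R|\ge L$ we have $e_S=0$. The derivatives of $W$ show that we may normalize $F=\phi\exp(-2\beta_{AB}\int n_An_B)$.

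If all $|\bar x_i|\le\ell$, the exponent and its first two derivatives are $O(N^Ce^{-c\ell})$. Otherwise the regular parts of these derivatives are $O(N^C)$. The latter event is negligible under both $\mathbb P$ and $\phi^2$, by Lemma 2(c) and its case $\lambda=0$. This proves (a).

*Local energy.* By (S6) and (S7), all terms containing $\partial_S$ contribute $O_\prec(\lambda)$. Therefore

$$E_{\rm loc}=-\sum_i\frac1{2m_i}\Big[(h_S+\eta_S)^2+h_S'-2\sum_{S'}\beta_{SS'}N_{S'}\rho_{S'}\Big](x_i)+O_\prec(\lambda).$$

Expand in $n$, using $\beta_{SS'}(m_S^{-1}+m_{S'}^{-1})=g_{SS'}$. The zeroth order is the mean-field energy

$$\mathcal E(R)=\sum_S\frac{N_S}{2m_S}\int\rho_Sh_S^2+\frac12\sum_{S,S'}g_{SS'}N_SN_{S'}\int\rho_S\rho_{S'}.$$

The first order is $\sum_S\int U_S\,dn_S$, after an integration by parts using $2\rho_Sh_S=\rho_S'$. The rest is

$$-\sum_S\frac1{m_S}\Big[\int h_S\eta_S\,dn_S+\frac12\sum_{i\in S}\eta_S(x_i)^2\Big].$$

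Its terms containing $\beta_{AB}$ are $\prec\lambda$. For $\beta_{AB}\int h_Sn_{\bar S}\,dn_S$ this follows from Lemma 2(b), and for the others from Lemma 2(a). The remaining terms equal

$$\sum_S\Big[\frac{\beta_{SS}}{2m_S}\int n_S^2e_S'+\frac{\beta_{SS}^2N_S}{6m_S}\Big]=E_1+O_\prec(\lambda),\qquad E_1=\sum_S\frac{m_Sg_{SS}^2N_S}{24}.$$

Hence

$$E_{\rm loc}=\mathcal E+E_1-\sum_S\int n_SU_S'+O_\prec(\lambda).\tag{S8}$$

*Collective kinetic energy.* From (S5)–(S7),

$$\mathcal G=\frac1{M_*}-\frac2{M_*^2}\sum_Sm_S\int n_Su_Su_S'+\frac{2\,DZ}{M_*}+O_\prec(\lambda^2/N^2).$$

Taylor's theorem gives $k(Z)^2=k(R)^2+(k^2)'(R)\,(Z-R)+O_\prec(N\lambda^3)$. Multiply these expressions and insert (7) and (S5). The terms containing $M_*'$ cancel, leaving

$$\tfrac12k(Z)^2\mathcal G=\tfrac12M_*\lambda p-\sum_S\lambda m_S\int n_S\big[\tfrac12p'u_S+p(Du_S+u_Su_S')\big]+O_\prec(\lambda^3).\tag{S9}$$

The linear terms of (S8) and (S9) add up to $-\sum_S\int n_S\mathcal R_S$. This is $\prec\lambda$ by Lemma 1(iii), because $\int_{|x|>\ell}|n_S|$ is negligible by Lemma 2(c).

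For the remaining terms, $D\rho_S=-(\rho_Su_S)'$ gives

$$\frac d{dr}\big(\mathcal E+\tfrac12M_*\lambda p\big)=\sum_SN_S\int\rho_Su_S\mathcal R_S\prec\lambda.$$

At $r=L$, the sum $\mathcal E+E_1+\frac12M_*\lambda p$ equals $E_0+E_{\rm kin}$ up to a negligible overlap term. Integrating over $|r|\le L$ proves the first estimate in (9).

*Drift.* The terms of $M_*\mathcal B$ without $\partial_S$ are

$$\sum_i\big[(h_S+\eta_S)u_S+\tfrac12u_S'\big](x_i)=-DW+\sum_S\int\eta_Su_S\,dn_S.$$

This identity uses $h_Su_S+\frac12u_S'=-D\rho_S/(2\rho_S)$ and $Dn_S=N_S\rho_Su_S$. Each integral on the right equals

$$-\beta_{SS}\int n_S^2u_S'+2\beta_{AB}\int u_Sn_{\bar S}\,dn_S\prec\lambda.$$

By (S7), the terms $\partial_SW\,\partial_iZ$ contribute $DW+O_\prec(\lambda^2)$ to $M_*\mathcal B$, which cancels $-DW$. All other terms are $\prec\lambda$ by (S6) and (S7). This proves the second estimate in (9).

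*Normalization.* We have $2F^2\mathcal B=\sum_im_i^{-1}\nabla_i(F^2\nabla_iZ)$. Integration over the internal coordinates gives

$$\frac d{dR}\big(\mathcal N\,\mathbb E\,\partial_RZ\big)=2M\mathcal N\,\mathbb E\,\mathcal B.$$

The logarithmic derivative of $\mathcal N\,\mathbb E\,\partial_RZ$ is therefore $\prec\lambda$. Integrating from $R=L$ gives $\mathcal N=1+O_\prec(\lambda)$. ∎

**Proof of Lemma 4.** Equal splitting at a parabolic barrier top goes back to Kemble. We obtain the error bound by the comparison-equation method [15].

Define an odd increasing function $\zeta$ by $\frac12K\zeta^2=\int_0^{|z|}k$. The ratio $k^2/K^2$ is even, has bounded derivatives and is $\asymp\min(z^2,1)$. Hence $\zeta$ is smooth, $\zeta'\asymp1$ on $[-1,1]$, and $\zeta'|\zeta|=k/K$. The function $V=\zeta'^{1/2}(\zeta'^{-1/2})''$ is bounded, and is $O(z^{-2})$ for $|z|\ge L$.

The equation $y''+t^2y=0$ has the even and odd solutions

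$$y_+=\sqrt{|t|}\,J_{-1/4}(t^2/2),\qquad y_-={\rm sgn}(t)\sqrt{|t|}\,J_{1/4}(t^2/2).$$

The functions $\psi_\pm^0=K^{1/4}\zeta'^{-1/2}y_\pm(\sqrt K\zeta)$ solve $\psi''+k^2\psi=V\psi$. They satisfy $|\psi_\pm^0|\le C\Gamma$ and $|(\psi_\pm^0)'|\le CK$, and their Wronskian has modulus $\asymp K$. As $z\to\infty$, the Bessel asymptotics make them a common multiple of $\cos(Kz+\vartheta\pm\pi/8)$, for some constant $\vartheta$.

Remove $V$ by variation of constants, starting at $z=0$. By Gronwall's inequality, the coefficients change by at most

$$CK^{-1}\int|V|\,\Gamma^2\,dz\prec1/K.$$

The exact even and odd solutions $\psi_\pm$ thus obey the same bounds. After normalization, they equal $\cos(Kz+\vartheta_\pm)$ for $z\ge L$, with $\vartheta_+-\vartheta_-=\pi/4+O_\prec(1/K)$.

The combination $\psi=e^{i\vartheta_+}\psi_+-e^{i\vartheta_-}\psi_-$ has the required form, with

$$\mathsf t=\tfrac12\big(e^{2i\vartheta_+}-e^{2i\vartheta_-}\big),\qquad \mathsf r=\tfrac12\big(e^{2i\vartheta_+}+e^{2i\vartheta_-}\big).$$

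Inserting the phase difference proves the lemma. ∎
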